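# Finite clusters of every size in the high-intensity Boolean model

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $d\ge2$ and let $\mathcal H$ be a Poisson process of intensity $\lambda$ in $\mathbb R^d$. Join points at distance at most $1$. Let $\mathcal C$ be the cluster of the origin $o$ in $\mathcal H\cup\{o\}$, and let $p_k(\lambda)=\mathbb P(\#\mathcal C=k)$. Write $B_\rho$ for the closed ball of radius $\rho$ about $o$, $B=B_1$, $|A|$ for volume, $\theta=|B|$ and $\nu=\frac{d-1}{d+1}$. By the Mecke formula,
$$p_{k+1}(\lambda)=\frac{\lambda^k}{k!}\int \mathbf 1\{X\text{ connected}\}\,e^{-\lambda|X+B|}\,dx_1\cdots dx_k,\qquad X=\{o,x_1,\dots,x_k\}.\tag{1}$$

For a compact convex set $K$ with support function $h$, the terms of degree one and two in Steiner's formula for $|K+B|$ are [11]
$$g(K)=\int_{S^{d-1}}h,\qquad w(K)=\frac12\int_{S^{d-1}}\big((d-1)h^2-|\nabla h|^2\big).$$
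For $\mathbf z\in(\mathbb R^d)^k$, write $g(\mathbf z)$ and $w(\mathbf z)$ for their values at $\operatorname{conv}\{o,z_1,\dots,z_k\}$.

### Previous work

Alexander [2] proved that $p_{k+1}(\lambda)\asymp\lambda^{-(d-1)k}e^{-\theta\lambda}$ for fixed $k$. He also showed that, for large $k$ and $\lambda$, a $k$-cluster is close to a ball of a characteristic radius. The sharpest result on $p_k$ that I know is due to Penrose and Yang [8, Theorem 2.1]: **for fixed $k$**,
$$p_{k+1}(\lambda)=\lambda^{-(d-1)k}e^{-\theta\lambda}\big(\alpha_{k+1}+O(1/\lambda)\big),\qquad \alpha_{k+1}=\frac1{k!}\int e^{-g(\mathbf z)}d\mathbf z.\tag{2}$$
Their energy functional equals $g$ by the proof of their Lemma 2.4. They suggest in Remark 2.3(4) that (2) may extend to a power series in $1/\lambda$. The later papers [6, 9] concern numbers of components.

A related problem is the critical droplet of the planar Widom–Rowlinson model. There den Hollander, Jansen, Kotecký and Pulvirenti [5] bound a surface-entropy correction with exponent $1/3$. They reduce its sharp form to conditions on a parabolic interface model, deferred to a sequel.

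### New results

The first theorem applies in every dimension $d\ge2$, with **no relation between $k$ and $\lambda$**. Define $r>0$, $\Phi$ and $N$ by
$$\theta\lambda r(1+r)^{d-1}=k,\qquad \Phi=\theta\lambda(1+r)^{d-1}+(d-1)k\log(1+1/r),\qquad N=\big(\lambda r(1+r)^d\big)^{\nu}.$$

Take two independent unit-intensity Poisson processes, red and blue, in $[0,L]^{d-1}\times[0,M]$. Let $q(M,L)$ be the probability that no red point $(u,a)$ and blue point $(v,b)$ satisfy $a+b+\frac12|u-v|^2\le M$.

**Theorem 1.** The limits
$$\tau(M)=\lim_{L\to\infty}L^{1-d}\log q(M,L),\qquad \kappa_d=\lim_{M\to\infty}\big(M+\tau(M)\big)$$
exist, and $0<\kappa_d<\infty$. As $\min(k,\lambda)\to\infty$,
$$\boxed{\ \log p_{k+1}(\lambda)=-\Phi+\big(d\theta\kappa_d+o(1)\big)N.\ }$$

The leading term $\Phi$ is the cost of the spherical droplet in Alexander's picture. What is new is the second term, with a single constant for all regimes, and the uniformity in $k$. I do not evaluate $\kappa_d$ in closed form.

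By uniformity, either parameter may be sent to infinity first.

* Sending $\lambda\to\infty$ and using (2) gives the growth of the Penrose–Yang constants:
$$\log\alpha_{k+1}=(d-1)k\log\frac{k}{e\theta}+\big(d\theta\kappa_d+o(1)\big)(k/\theta)^\nu .$$
* Sending $k\to\infty$ gives the surface tension to two terms. The upper and lower limits of $-\log p_{k+1}(\lambda)/(d\theta r^{d-1})$ are both $\lambda-(\kappa_d+o(1))\lambda^\nu$ as $\lambda\to\infty$.

The second theorem contains (2), gives its next coefficient, and finds exactly when its leading term is valid. Put
$$R_k(\lambda)=\frac{p_{k+1}(\lambda)}{\alpha_{k+1}\lambda^{-(d-1)k}e^{-\theta\lambda}},\qquad \beta_k=\frac{\int w(\mathbf z)e^{-g(\mathbf z)}d\mathbf z}{\int e^{-g(\mathbf z)}d\mathbf z}.$$

**Theorem 2.** There is $c_*=c_*(d)>0$ such that, for large $\lambda$ and uniformly in $1\le k\le c_*\lambda$,
$$\log R_k(\lambda)=-\frac{\beta_k}{\lambda}+O\Big(\frac{k^4}{\lambda^2}\Big),\tag{3}$$
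$$\log R_k(\lambda)=-\frac{d(d-1)k^2}{2\theta\lambda}+O\Big(\frac{k^{1+\nu}}\lambda+\frac{k^3}{\lambda^2}\Big).\tag{4}$$
For any $k=k(\lambda)\ge1$, we have $R_k(\lambda)\to1$ as $\lambda\to\infty$ if and only if $k=o(\sqrt\lambda)$.

The third theorem shows that the power series suggested in [8] does not exist in general.

**Theorem 3.** For $d=3$ there is a polynomial $P$ of degree at most $5$ such that
$$\lambda^4e^{\theta\lambda}p_3(\lambda)-P(1/\lambda)\asymp\lambda^{-6}\log\lambda\qquad(\lambda\to\infty).$$

For the upper bound in Theorem 1, we trap the cluster in one of a small family of deterministic sets. A rearrangement inequality replaces that set by a ball. Near a sphere, the problem becomes the red–blue model.

Constants $c,C>0$ depend only on $d$ unless indicated, and $\lambda$ is always large.

## 2. Scales and preliminary bounds

In Sections 2–6, limits are taken along an arbitrary sequence with $\min(k,\lambda)\to\infty$. Set
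$$\bar r=\frac r{1+r},\qquad W=\lambda\bar r(1+r)^{d-1},\qquad \delta=\frac{N}{\lambda(1+r)^{d-1}}.$$
Considering $r\le1$ and $r>1$ separately shows that $\lambda\bar r\ge c\min(k,\lambda)$. Direct calculation gives
$$N=(1+r)^{d-1}(\lambda\bar r)^\nu,\qquad \delta=r(1+r)N^{-2/(d-1)},\qquad \frac WN=\frac{\bar r}\delta=(\lambda\bar r)^{2/(d+1)}\to\infty.\tag{5}$$
Also $k\ge\theta W$, $\ \theta W\le\Phi\le d\theta\lambda(1+r)^{d-1}$, and $\log k=o(N)$.

Fix $M>0$ and put $\eta=M\delta$, so that $\eta=o(\bar r)$. Define
$$I(\rho)=\theta\lambda\big((1+\rho)^d-\rho^d\big)+\Big(\theta\lambda\rho^d-k-k\log\frac{\theta\lambda\rho^d}k\Big)\mathbf 1\{\theta\lambda\rho^d\le k\}.$$

**Lemma 4.** We have $\min I=I(r)=\Phi$. If $|\rho/r-1|\ge\varepsilon$, then
$$I(\rho)-\Phi\ge c_\varepsilon\lambda\bar r\,(1+\max(r,\rho))^{d-1}.$$

*Proof.* Substitution gives $I(r)=\Phi$, and
$$I'(\rho)=d\theta\lambda(1+\rho)^{d-1}-d\max(k/\rho,\ \theta\lambda\rho^{d-1}).$$
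For $\rho\le r$ this gives $-I'(\rho)\ge dk(1/\rho-1/r)$. For $\rho\ge r$ it gives $I'(\rho)\ge d\theta\lambda(1+\rho)^{d-2}(1-r/\rho)$. So $r$ is the minimiser. For the last claim, integrate over $[\rho,r]$ if $\rho<r$, and over $[\rho/\sqrt{1+\varepsilon},\rho]$ if $\rho>r$. ∎

Suppose $\mathcal C$ is finite, and let $D=\max_{x\in\mathcal C}|x|$. We fill in its holes as follows. Let $V=(\mathcal C+B)^c$. Let $U$ consist of the points joined to the unbounded component of $V$ by a finite chain in $V$ with steps shorter than $1$. Put
$$\widehat{\mathcal C}=\{x:\operatorname{dist}(x,U)\ge1\},\qquad \Sigma=\{x:0<\operatorname{dist}(x,\widehat{\mathcal C})<2\}.$$
The set $U$ is a union of components of $V$, so it is open. The compact set $\widehat{\mathcal C}$ contains $\mathcal C$ and $V\setminus U$. Hence
$$\widehat{\mathcal C}+B=U^c,\qquad \mathcal H\cap(\widehat{\mathcal C}+B)\subset\widehat{\mathcal C}.\tag{6}$$
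Let $\mathcal S$ be the set of closed cubes of the grid $\frac1{7d}\mathbb Z^d$ that meet $\Sigma$.

**Lemma 5.** There are at most $e^{C\ell}$ possible sets $\mathcal S$ of size $\ell$. Moreover $D\le C\#\mathcal S$, and
$$\mathbb P(\#\mathcal C<\infty,\ \#\mathcal S\ge\ell)\le e^{-c\lambda\ell}\qquad(\ell\ge1).$$
In particular, $\mathbb P(\#\mathcal C<\infty)\le e^{-c\lambda}$.

*Proof.* The set $U^c$ is connected, being the union of $\mathcal C+B$ with some components of its complement. So its open $1$-neighbourhood is connected. The open $1$-neighbourhood of $U$ is connected by construction. These two open sets cover $\mathbb R^d$, and their intersection is $\Sigma$. By Mayer–Vietoris, $\Sigma$ is connected.

Every ray from $o$ meets $\Sigma$ just after leaving $\widehat{\mathcal C}$ for the last time. Thus $D\le\operatorname{diam}\Sigma\le C\#\mathcal S$, and $\Sigma\subset B_{\operatorname{diam}\Sigma}$. The usual lattice-animal bound gives the count.

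Each point of $\Sigma$ is within distance $1$ of some $y\in\partial U$. There is $x\in\mathcal C$ with $|x-y|=1$. The open ball with diameter $[x,y]$ misses both $U$ and $\widehat{\mathcal C}$, so it is empty of Poisson points by (6). It contains a grid cube. Therefore, if $\#\mathcal S=\ell$, at least $c\ell$ of the at most $C\ell$ cubes within distance $2$ of $\mathcal S$ are empty. A union bound gives $e^{C\ell-c\lambda\ell}$, which we sum over $\ell$. ∎

**Lemma 6.** There is $C_1$ such that, for all $k\ge1$ with $r\le1$ and all $u\ge C_1r$,
$$\mathbb P(\#\mathcal C=k+1,\ D>u)\le2e^{-\Phi-c\lambda u}.$$

*Proof.* Here $\Phi\le C\lambda$ and $k\asymp\lambda r$. By Lemma 5, for a large constant $D_0$, the event $D>\max(u,D_0)$ contributes at most $e^{-\Phi-c\lambda u}$.

If $D\le D_0$, then $|\mathcal C+B|\ge\theta+2cD$, by considering just two balls. We also have $\int e^{-a\max|x_i|}d\mathbf x=\theta^k(dk)!\,a^{-dk}$. So by (1), the event $u<D\le D_0$ contributes at most
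$$e^{-\theta\lambda-c\lambda u}\frac{(\theta\lambda)^k(dk)!}{k!\,(c\lambda)^{dk}}\le e^{-\theta\lambda-c\lambda u}\,C^k\Big(\frac{e\theta\lambda r^d}{k}\Big)^k\le e^{-\Phi+C\lambda r-c\lambda u}.$$
Now take $C_1$ large. ∎

## 3. The spherical interface

Place $k$ independent uniform red points in $B_\rho$. Call the points of $\mathcal H\setminus B_{\rho+1-\eta}$ blue. Let $Q(k,\rho)$ be the probability that there is no red–blue edge.

**Lemma 7.** The limit $\tau(M)$ exists. If $\rho/r\to1$, then
$$\log Q(k,\rho)=\big(d\theta\tau(M)+o(1)\big)N.$$
The same holds if the number of red points is Poisson with mean $(1+o(1))k$.

*Proof.* We start with the Poisson version. Write red and blue points as
$$x=(\rho-\delta a)\,u/|u|,\qquad y=(\rho+1-\eta+\delta b)\,v/|v|,$$
where $u,v$ lie on the sphere of radius $N^{1/(d-1)}$. This sphere has area $d\theta N$. Then
$$|x-y|^2=\big(1-\delta(M-a-b)\big)^2+|x||y|N^{-2/(d-1)}|u-v|^2.$$
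Only $a,b\in[0,M]$ matter. By (5), an edge is present exactly when
$$a+b+\big(\tfrac12+o(1)\big)|u-v|^2\le M.$$
In these coordinates both processes have intensity $1+o(1)$. All these errors are uniform.

Fix $L$ and put $L'=L+2\sqrt M$. The sphere contains $(1+o(1))d\theta N/L'^{\,d-1}$ patches that are $(1+o(1))$-bi-Lipschitz copies of $[0,L]^{d-1}$, at mutual distances at least $2\sqrt M-o(1)$. To construct them, cover all but a small fraction of the unit sphere by finitely many disjoint, almost isometric images of cubes, then dilate and subdivide.

No red–blue edge joins different patches. The probability of no such edge within a given patch tends to $q(M,L)$ uniformly. Indeed, the pulled-back processes converge in total variation, and equality in the limiting edge condition has probability zero.

By independence, the product over patches is an upper bound. For a lower bound, require in addition that there are no points with $a\le M$ or $b\le M$ outside the patches. This has probability at least $\exp(-C_MN/L)$. Hence every limit point of $\log Q/(d\theta N)$ is within $C_M/L$ of $L'^{\,1-d}\log q(M,L)\in[-M,0]$. Letting $L\to\infty$ proves both the existence of $\tau(M)$ and the Poisson version.

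Finally, $Q$ decreases with the number of red points. Compare with Poisson numbers of means $(1\pm\varepsilon)k$, where $\varepsilon=(N/k)^{1/4}\to0$. The errors are at most $e^{-c\sqrt{kN}}$, which is negligible because $k/N\to\infty$. ∎

## 4. A small family of sets containing the cluster

For compact $A$, let $E(A)$ be the event that:

* $A$ contains at least $k$ points of $\mathcal H$;
* $(A+B_{1-\eta})\setminus A$ contains none;
* no edge joins $\mathcal H\cap A$ to $\mathcal H\setminus A$.

**Proposition 8.** With $C$ independent of $M$, eventually
$$p_{k+1}(\lambda)\le2e^{-\Phi-cW}+\exp\big(CM^{-(d-1)/2}N\big)\sup_A\mathbb P(E(A)).$$

*Proof.* Suppose $\#\mathcal C=k+1$. If $r\le1$, set $K=\mathcal C$ and discard the event $D>C_1r$. If $r>1$, set $K=\widehat{\mathcal C}$ and discard the event $\#\mathcal S>C_2(1+r)^{d-1}$. For large $C_2$, Lemmas 5 and 6 bound the discarded probability by $2e^{-\Phi-cW}$. In both cases $\mathcal H\cap(K+B)\subset K$. So $E(A)$ occurs whenever
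$$K\subset A,\qquad A+B_{1-\eta}\subset K+B.\tag{7}$$

*Construction.* Put
$$t=\frac{\min(r,1)}{7d},\qquad n=\big\lceil\sqrt{t/\eta}\,\big\rceil,\qquad s=t/n,\qquad T=4dt.$$
Let $\Gamma$ be the set of points of $s\mathbb Z^d$ with at least one coordinate in $t\mathbb Z$. Define
$$f(v)=\big\lfloor s^{-2}\min(\operatorname{dist}(v,K),T)^2\big\rfloor,\qquad A=\{x:|x-v|^2\ge s^2f(v)\text{ for all }v\in\Gamma\}.$$
Clearly $A$ is closed and contains $K$.

Let $x\in A$ and $|y-x|\le1-\eta$. On a ray from $x$ through $y$ there is a point $z$ with $dt\le|z-x|\le2dt$ and with a coordinate in $t\mathbb Z$. Choose $v\in\Gamma$ with $|v-z|\le s\sqrt d/2$. Then $dt/2\le|v-x|<T$, so $s^2f(v)<T^2$. Since $T/s$ is an integer, this forces $\operatorname{dist}(v,K)<T$. Therefore
$$\operatorname{dist}(v,K)\le\sqrt{|v-x|^2+s^2}\le|v-x|+\frac{s^2}{dt}.$$

If $|y-x|\le3dt$, then $\operatorname{dist}(y,K)\le2dt+dt/2+T\le1$.

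Otherwise $z$ lies between $x$ and $y$, at distance at least $dt$ from each. Apply
$$|p+e|\le|p|+\frac{\langle p,e\rangle}{|p|}+\frac{|e|^2}{2|p|}$$
with $e=v-z$, once for $p=z-x$ and once for $p=z-y$. The linear terms cancel, giving $|v-x|+|v-y|\le|x-y|+s^2/(4t)$. Hence $\operatorname{dist}(y,K)\le1-\eta+s^2/t\le1$. This proves (7).

*Counting.* The set $A$ is determined by $f$. In one closed cube of the grid $t\mathbb Z^d$, the set $\Gamma$ is a union of at most $Cn^{d-2}$ axis-parallel rows of $n+1$ points.

The function $\min(\operatorname{dist}(v,K),T)^2-|v|^2$ is an infimum of concave functions, so it is concave. Thus the second differences of $f$ along a row are at most $3$. The first differences $f_i'$ have absolute value at most $8dn+1$. So $(f'_i-3i)_{i\le n}$ is a nonincreasing integer sequence in an interval of length $Cn$. There are at most $e^{Cn}$ such sequences, and at most $Cn^2$ initial values of $f$. Hence $f$ has at most $\exp(Cn^{d-1})$ possible restrictions to a cube.

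If $r\le1$, then $f=(T/s)^2$ outside a fixed set of at most $C$ cubes.

If $r>1$, first choose $\mathcal S$, of size $\ell$, in at most $e^{C\ell}$ ways. The remaining cubes form at most $3^d\ell$ connected components. Each component misses $\Sigma$, so $f$ is identically $0$ or identically $(T/s)^2$ on it.

In both cases, by (5), the logarithm of the number of possible $f$ is at most
$$C(1+r)^{d-1}n^{d-1}\le C(1+r)^{d-1}\Big(\frac{\bar r}{M\delta}\Big)^{(d-1)/2}=CM^{-(d-1)/2}N.$$
A union bound completes the proof. ∎

## 5. Rearrangement and the upper bound

The next lemma uses two-point symmetrisation, in the manner of [4, 10].

**Lemma 9.** If $|A|=|B_\rho|$, then $\mathbb P(E(A))\le\mathbb P(E(B_\rho))$.

*Proof.* For bounded Borel sets $A\subset A'$, put
$$Z_j(A,A')=\int_{A^j}\exp\big(-\lambda|A'\cup(\{x_1,\dots,x_j\}+B)|\big)\,d\mathbf x.$$
Then $\mathbb P(E(A))=\sum_{j\ge k}\frac{\lambda^j}{j!}Z_j(A,A+B_{1-\eta})$.

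Let $H$ be a closed half-space containing $o$, and let $\sigma$ be the reflection in $\partial H$. Polarising a function means placing the larger of its values at $x$ and $\sigma x$ at the point that lies in $H$. Sets are polarised through their indicators. We claim that polarising both $A$ and $A'$ does not decrease $Z_j$.

For a large $\sigma$-invariant ball $\Omega$,
$$Z_j(A,A')=e^{-\lambda|\Omega|}\sum_{l\ge0}\frac{\lambda^l}{l!}\int_{A^j}\int_{(\Omega\setminus A')^l}\prod_{i,m}\mathbf 1\{|x_i-y_m|>1\}\,d\mathbf y\,d\mathbf x.$$
Fold all variables into $H$ and record their sides by signs $s_i,t_m\in\{\pm1\}$. Let $s_i=+1$ mean $x_i$, and let $t_m=+1$ mean $\sigma y_m$.

For $x,y\in H$ we have $|x-\sigma y|\ge|x-y|$. So each pair factor has the form $a+bs_it_m$ with $a,b\ge0$. Each indicator of $A$ or $\Omega\setminus A'$ has the form $a'+b's_i$ or $a'+b't_m$ with $a'\ge0$, and polarisation replaces $b'$ by $|b'|$. Summing over the signs gives a polynomial in the numbers $b'$ with nonnegative coefficients. This proves the claim.

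The symmetric decreasing rearrangement of a nonnegative $L^1$ function is an $L^1$ limit of iterated polarisations [12]. Apply this to $\mathbf 1_A+\mathbf 1_{A'}$. Since $Z_j$ is continuous under convergence of the sets in measure, replacing $A,A'$ by centred balls of the same volumes does not decrease it.

Finally, $|A+B_{1-\eta}|\ge|B_{\rho+1-\eta}|$ by the Brunn–Minkowski inequality, and $Z_j$ is decreasing in $A'$. ∎

The Poisson Chernoff bound and the monotonicity of $Q$ in the number of red points give
$$\mathbb P(E(B_\rho))\le\exp\big(-I(\rho)+d\theta\lambda(1+\rho)^{d-1}\eta\big)\,Q(k,\rho).$$
Choose $\rho$ so that the left side is at least half its supremum. Passing to subsequences, there are two cases.

* If $|\rho/r-1|\ge\varepsilon$, then Lemma 4 and $\eta=o(\bar r)$ bound the right side by $e^{-\Phi-c_\varepsilon W}$.
* If $\rho/r\to1$, then Lemmas 4 and 7 bound it by $\exp\big(-\Phi+d\theta(M+\tau(M))N+o(N)\big)$.

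Since $W/N\to\infty$, Proposition 8 and Lemma 9 yield
$$\limsup\frac{\log p_{k+1}+\Phi}{d\theta N}\le M+\tau(M)+CM^{-(d-1)/2}.\tag{8}$$

## 6. The lower bound

Put $\Psi=-\Phi+d\theta(M+\tau(M))N$. We prove that
$$\log p_{k+1}\ge\Psi-o(N).\tag{9}$$

### The case $r\le\lambda^7$

Require that $B_r$ contains exactly $k$ points and that $B_{r+1-\eta}\setminus B_r$ is empty. By Stirling's formula this has probability
$$\frac{(\theta\lambda r^d)^k}{k!}e^{-\theta\lambda(1+r-\eta)^d}=\exp\big(-\Phi+d\theta MN+o(N)\big).$$
Given this, no edge leaves $B_r$ with probability $Q(k,r)$. If $r\le1$, all $k$ points are adjacent to $o$, and Lemma 7 gives (9).

Suppose $1<r\le\lambda^7$. The absence of outgoing edges depends only on points outside $B_{r-\eta}$. More than $k/2$ of the $k$ points lie there with probability at most $2^k(d\eta/r)^{k/2}\le e^{-k}=o(Q(k,r))$.

Otherwise, given the points outside $B_{r-\eta}$, at least $k/2\ge\theta\lambda r^d/2$ points are uniform in $B_{r-\eta}$. Cover $B_r$ by $Cr^d$ balls of radius $1/8$ centred in $B_r$. All these balls are occupied with probability at least $1-Cr^de^{-c\lambda}\to1$. In that case $(\mathcal H\cap B_r)\cup\{o\}$ is connected, and (9) follows.

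### The case $r>\lambda^7$

Let $n_j=\lambda p_j/j$ be the mean number of $j$-clusters of $\mathcal H$ per unit volume. We first build a cluster of nearly the right size.

Put $\varepsilon=\lambda^{-3}$ and define $\rho$ by $\theta\lambda\rho^d=(1-\varepsilon)k$. Then $\rho\le r$ and $\rho/r\to1$. Cover the connected annulus $F=B_\rho\setminus B_{\rho-2}$ by $Cr^{d-1}$ balls of radius $1/8$ centred in $F$. Let $G$ be the event that each of them contains a point of $\mathcal H\cap F\cap B_{\rho-\eta}$. On $G$, all of $\mathcal H\cap F$ lies in one cluster. By the Harris inequality,
$$\mathbb P(G)\ge(1-e^{-c\lambda})^{Cr^{d-1}}=e^{-o(N)}.$$

Call $x\in B_{\rho-2}$ *stranded* if its cluster in $(\mathcal H\cap B_{\rho-\eta})\cup\{x\}$ misses $F$. This event is decreasing. It implies that the cluster of $x$ in $\mathcal H\cup\{x\}$ is finite, so it has probability at most $e^{-c\lambda}$ by Lemma 5. The Mecke formula and the Harris inequality give
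$$\mathbb E\big[\#\{\text{stranded points of }\mathcal H\};\,G\big]\le ke^{-c\lambda}\,\mathbb P(G).$$

Consider four events.

* $E_1$: the annulus $B_{\rho+1-\eta}\setminus B_\rho$ is empty. Since $\rho\le r$ and $\Phi\ge\theta\lambda((1+r)^d-r^d)$, we have $\log\mathbb P(E_1)\ge-\Phi+d\theta MN-o(N)$.
* $E_2$: no edge joins $B_\rho$ to the complement of $B_{\rho+1-\eta}$. Its probability is given by Lemma 7.
* $E_3$: $G$ holds and at most $\varepsilon k$ points are stranded. By Markov's inequality, $\mathbb P(E_3)\ge\mathbb P(G)/2$.
* $E_4$: $B_\rho$ contains between $(1-2\varepsilon)k$ and $k$ points. Here $\mathbb P(E_4^c)\le2e^{-c\varepsilon^2k}$, and $\varepsilon^2k/N=\theta\varepsilon^2r/\delta\to\infty$.

The events $E_1,E_2,E_3$ depend on disjoint regions, and $E_1$ is independent of $(E_2,E_3,E_4)$. So all four occur with probability at least $e^{\Psi-o(N)}$. On this event, $B_\rho$ contains a whole cluster with between $(1-3\varepsilon)k$ and $k$ points. Since $|B_\rho|\le k$ and $\log k=o(N)$, it follows that
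$$\log n_j\ge\Psi-o(N)\quad\text{for some }j\in[(1-3\varepsilon)k,\,k].\tag{10}$$

We correct the size by concatenating clusters, as in lattice percolation [1, 7]. Order points by their first coordinate. By (1) and translation invariance, $n_j$ is $\lambda^j$ times the integral of $e^{-\lambda|X+B|}$ over the successive increments of ordered connected $j$-point sets $X$.

In the integral for $n_{j+l}$, require that the first $j$ points are connected, that the last $l$ points are connected, and that the increment between them lies in the right half of $B$. Subadditivity of volume gives $n_{j+l}\ge\frac\theta2n_jn_l$. Thus $u_j=\theta n_j/2$, with $u_0=1$, satisfies $u_{j+l}\ge u_ju_l$.

Let $\gamma=(d-1)/d$. We claim that, for all large $\lambda$ and all $l\geq 0$,
$$u_l\ge\exp(-C\lambda l^\gamma).\tag{11}$$
For bounded $l$ this follows by restricting (1) to points of $B$. For large $l$, apply the first case or (10), with $M=1$ and $k=l-1$. This gives $j\in[l/2,l]$ with $u_j\ge e^{-2\Phi}\ge\exp(-C'\lambda l^\gamma)$. Now $u_l\ge u_ju_{l-j}$ proves (11) by induction, provided $C(1-2^{-\gamma})\ge C'$.

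For the $j$ in (10), we have $k+1-j\le4\varepsilon k\le C\lambda^{-2}r^d$. So (11) gives $\log u_{k+1-j}\ge-Cr^{d-1}=-o(N)$. Hence $p_{k+1}\ge u_{k+1}\ge u_ju_{k+1-j}\ge e^{\Psi-o(N)}$, which is (9).

### End of the proof of Theorem 1

By (8) and (9), for every $M>0$, the lower and upper limits of $(\log p_{k+1}+\Phi)/(d\theta N)$ lie in
$$\big[M+\tau(M),\ M+\tau(M)+CM^{-(d-1)/2}\big].$$
Letting $M\to\infty$ shows that they are equal and finite, with common value
$$\kappa_d=\lim_{M\to\infty}(M+\tau(M))=\sup_{M>0}(M+\tau(M)).$$

For positivity, condition on the red points and apply Jensen's inequality. This shows that $-\log q(M,L)$ is at most the mean number of forbidden pairs. Therefore
$$\tau(M)\ge-\frac12\int_{\mathbb R^{d-1}}\big(M-\tfrac12|u|^2\big)_+^2\,du=-cM^{(d+3)/2}.$$
Taking $M$ small gives $\kappa_d>0$. ∎

## 7. Proof of Theorem 2

**A volume expansion uniform in $k$.** Let $o\in X\subset B_D$ with $X$ finite and $D\le1/2$, and let $K=\operatorname{conv}X$. Then
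$$|X+B|=\theta+g(K)+w(K)+O(D^3),\tag{12}$$
with a constant independent of $\#X$.

The upper bound is Steiner's formula. For the lower bound, note that for almost every unit vector $u$, the support point $h(u)u+\nabla h(u)$ belongs to $X$. The unit ball about this point contains the segment from $o$ to $\big(h+\sqrt{1-|\nabla h|^2}\big)u$. Thus
$$|X+B|\ge\frac1d\int_{S^{d-1}}\Big(h+\sqrt{1-|\nabla h|^2}\Big)^d.$$
Expanding, with $|h|,|\nabla h|\le D$, gives (12).

**The limiting measure.** In this section $\mathbf P$ and $\mathbf E$ refer to the density proportional to $e^{-g(\mathbf z)}$, and $m=dk$. The function $g$ is homogeneous of degree one and comparable to $\max|z_i|$. Hence $g$ has the $\mathrm{Gamma}(m,1)$ law and is independent of $\mathbf z/g$.

Since $\{g\le d\theta\}\supset B^k$, and $j!(e/j)^j$ increases with $j$,
$$\alpha_{k+1}=\frac{m!\,|\{g\le d\theta\}|}{k!\,(d\theta)^m}\ge\Big(\frac k{e\theta}\Big)^{(d-1)k}.$$
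Consequently, taking $\rho=r$ for the second inequality,
$$\alpha_{k+1}\lambda^{-(d-1)k}e^{-\theta\lambda}\ge\max_{\rho>0}\Big(\frac{e\theta\lambda\rho^d}k\Big)^ke^{-\theta\lambda(1+d\rho)}\ge e^{-\Phi+\theta\lambda r^d}.\tag{13}$$

The Alexandrov–Fenchel inequalities [11] give
$$(|K|/\theta)^{1/d}\le\big(w(K)/w(B)\big)^{1/2}\le g(K)/g(B).$$
So we may write $w=bg^2(1-\Delta)$, where $b=\frac{d-1}{2d\theta}$ and $\Delta\in[0,1]$ depends only on $\mathbf z/g$. If $g\le d\theta$ and $\Delta>x$, then the convex hull lies in $B_C$ and has volume at most $\theta(1-x)$.

Bronshtein's theorem [3] says that the compact convex subsets of $B_C$ can be covered by $\exp(C\varepsilon^{-(d-1)/2})$ Hausdorff balls of radius $\varepsilon\le1$. If such a ball contains one of these hulls $K_0$, then all its members lie in $K_0+B_{2\varepsilon}$, which has volume at most $\theta(1-x+C\varepsilon)$. Taking $\varepsilon=k^{-2/(d+1)}$ gives, for $0\le x\le1$,
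$$\mathbf P(\Delta>x)=\frac{|\{g\le d\theta,\ \Delta>x\}|}{|\{g\le d\theta\}|}\le e^{Ck^\nu}(1-x+C\varepsilon)^k\le e^{C'k^\nu-kx}.$$
Integrating this bound and applying Jensen's inequality, we get
$$\mathbf E e^{s\Delta}\le\exp(Csk^{\nu-1})\qquad(0\le s\le k/2).\tag{14}$$

**Estimating $R_k$.** Let $F=\{g\le u\lambda\}$. We choose the constant $u$ small, and then $c_*$ much smaller. Substitute $\mathbf x=\mathbf z/\lambda$ in (1). Use (12) on $F$, and Lemma 6 with (13) on its complement. This gives
$$R_k=R'+O(e^{-cu\lambda}),\qquad R'=\mathbf E\big[\exp\big(-w/\lambda+O(g^3/\lambda^2)\big);\,F\big].$$

We have $\mathbf P(F^c)\le2^me^{-u\lambda/2}\le e^{-u\lambda/4}$, $\ \mathbf E[w\mid F]\le\beta_k$ and $\mathbf E[g^3\mid F]\le Ck^3$. By Jensen's inequality,
$$\log R'\ge-\beta_k/\lambda-Ck^3/\lambda^2.$$
Since $\beta_k\le bm(m+1)$ and $bm^2=d(d-1)k^2/(2\theta)$, this gives the lower bounds in (3) and (4). It also shows that $\log R_k=\log R'+O(e^{-c\lambda})$ when $c_*$ is small.

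For the upper bounds, Cauchy–Schwarz gives
$$R'^2\le\mathbf E\big[e^{-2w/\lambda}\big]\ \mathbf E\big[e^{Cg^3/\lambda^2};\,F\big].$$
Put $\xi=(g-2m)_+$. Then $\mathbf Ee^{\xi/2}\le1+(2/e)^m\le2$ and $g^3\le32m^3+4\xi^3$. On $F$ we have $4C\xi^3/\lambda^2\le\xi/4$, since $u$ is small. So the second factor is at most
$$e^{C'k^3/\lambda^2}\big(1+4C\lambda^{-2}\,\mathbf E[\xi^3e^{\xi/4}]\big)\le e^{C''k^3/\lambda^2}.$$

For the first factor, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives the bound $\exp(-2\beta_k/\lambda+Ck^4/\lambda^2)$. This proves (3).

Alternatively, use $g^2\ge m^2+2m(g-m)$ and $\mathbf Ee^{v(m-g)}\le e^{mv^2/2}$ for $v\ge0$. These give $\mathbf Ee^{-sg^2}\le e^{-sm^2+2s^2m^3}$ for $s\ge0$. Conditioning on $\Delta$, we obtain
$$\mathbf Ee^{-2w/\lambda}\le e^{-2bm^2/\lambda+Ck^3/\lambda^2}\ \mathbf Ee^{2bm^2\Delta/\lambda}.$$
Now (14) proves (4).

**The threshold.** If $k=o(\sqrt\lambda)$, then $R_k\to1$ by (4). If $k\ge c\sqrt\lambda$ and $k=o(\lambda)$, the errors in (4) are $o(k^2/\lambda)$, so $\limsup R_k<1$. If $k/\lambda$ is bounded away from zero, then so is $r$. In that case Theorem 1 and (13) give $\log R_k\le-\theta\lambda r^d+CN\to-\infty$. Passing to subsequences completes the proof. ∎

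## 8. Proof of Theorem 3

Let $d=3$ and $\varepsilon=1/\lambda$. A triangle $T=\{o,z_1,z_2\}$ has sides $a,b,c$, semiperimeter $s$, area $S$ and circumradius $R$. Put $d\mu=e^{-\pi s}dz_1dz_2$.

**Planar sections.** Let $A_\sigma(T)$ be the area of the union of the discs of radius $\sigma$ about the vertices, in the plane of $T$. For two such discs with centres at distance $l$, the part of one outside the other has area
$$\psi_\sigma(l)=\int_0^l\sqrt{(4\sigma^2-y^2)_+}\,dy.$$
Define
$$e_\sigma(T)=A_\sigma(T)-\pi\sigma^2-S-\tfrac12\big(\psi_\sigma(a)+\psi_\sigma(b)+\psi_\sigma(c)\big).$$

If $\sigma\ge R$, then $e_\sigma=0$. Indeed, the discs cover the triangle, and the three exterior vertex sectors contribute $\pi\sigma^2$. In the exterior half-strip over a side of length $l$, the two adjacent discs cover area $\psi_\sigma(l)/2$. The third disc adds nothing there. Otherwise the third vertex would lie in a minor cap of radius $\sigma$ based strictly inside that side, which forces $R>\sigma$.

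Next suppose $\sigma<R$ and $s\le\sigma/10$. Then $T$ is obtuse, with longest side $c$, say. Every disc of radius $\sigma$ containing both ends of that side contains the obtuse vertex. So the intersection of the two outer discs lies in the middle disc, and $A_\sigma=\pi\sigma^2+\psi_\sigma(a)+\psi_\sigma(b)$.

Use the coordinates $a,b$ and $t=\sigma/R\in(0,1)$, and put $m=ab(a+b)$. The exterior angle at the obtuse vertex is $\gamma=\arcsin\frac{at}{2\sigma}+\arcsin\frac{bt}{2\sigma}$. Allowing for the three choices of that vertex, Lebesgue measure becomes
$$24\pi^2a^2b^2\sin\gamma\,d\gamma\,da\,db=6\pi^2\sigma^{-2}m^2t\,\big(1+O(s^2/\sigma^2)\big)\,dt\,da\,db.$$
Taylor expansion gives
$$c=a+b-\frac{mt^2}{8\sigma^2}+O\Big(\frac{s^5}{\sigma^4}\Big),\quad S=\frac{mt}{4\sigma}+O\Big(\frac{s^5}{\sigma^3}\Big),\quad \psi_\sigma(l)=2\sigma l-\frac{l^3}{12\sigma}+O\Big(\frac{l^5}{\sigma^3}\Big).$$
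Hence $\sigma e_\sigma=\frac18m(1-t)^2+O(s^5/\sigma^2)$.

If $s>\sigma/10$, then trivially $|e_\sigma|\le Cs^2$, and this region has exponentially small $\mu$-measure as $\sigma\to\infty$. We conclude that, for each fixed $j\ge0$,
$$|\sigma e_\sigma|\le Cs^3\,\mathbf 1\{\sigma<R\},\qquad \int s^j\,\mathbf 1\{R>\sigma\}\,d\mu=O(\sigma^{-2}).\tag{15}$$
Put $J_F(\sigma)=\int\sigma e_\sigma F\,d\mu$. If $|F|$ is bounded by a polynomial in $s$, then $J_F$ is bounded and is $O(\sigma^{-2})$. The expansions above give, more precisely,
$$J_1(\sigma)=c_0\sigma^{-2}+O(\sigma^{-4}),\qquad J_S(\sigma)=c_1\sigma^{-3}+O(\sigma^{-5}),\qquad c_1>0.\tag{16}$$

**The exponent.** Slice the three balls parallel to the plane of $T$, and use $|B\setminus(B+x)|=\pi(|x|-|x|^3/12)$ for $|x|\le2$. For $s\le\sqrt\lambda$ this gives the exact identity
$$\lambda\big(|\varepsilon T+B|-\theta\big)=\pi s+2\varepsilon S-\varepsilon^2H+Y,$$
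where
$$H=\frac\pi{24}(a^3+b^3+c^3),\qquad Y=2\varepsilon^3\int_0^\lambda\frac{\sigma e_\sigma(T)\,d\sigma}{\sqrt{1-\varepsilon^2\sigma^2}}.$$
By (15), $|Y|\le C\varepsilon^3s^3\min(R,\lambda)$. Therefore
$$\int s^j|Y|\,d\mu=O(\varepsilon^3),\qquad \int Y^2d\mu=O(\varepsilon^6\log\lambda).\tag{17}$$

Connected triples satisfy $\lambda(|\varepsilon T+B|-\theta)\ge c's$ for a constant $c'>0$. So the region $s>\sqrt\lambda$ contributes less than any power of $\varepsilon$ to $\lambda^4e^{\theta\lambda}p_3$. The same holds for $\mu$-integrals of polynomially bounded functions. With $G=e^{-2\varepsilon S+\varepsilon^2H}$, formula (1) becomes
$$2\lambda^4e^{\theta\lambda}p_3=\int_{s\le\sqrt\lambda}\Big(G-YG+G\,(e^{-Y}-1+Y)\Big)\,d\mu+O(\varepsilon^6).\tag{18}$$
On this domain $G$ and $Y$ are bounded. By Taylor's theorem, the first term is a polynomial in $\varepsilon$ plus $O(\varepsilon^6)$. The third term is nonnegative, and it is $O(\varepsilon^6\log\lambda)$ by (17).

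**The middle term.** Write $\mathcal L[J]=\int_0^\lambda J(\sigma)(1-\varepsilon^2\sigma^2)^{-1/2}d\sigma$. Expanding $G$ to second order and using (17), the middle term equals
$$-2\varepsilon^3\Big(\mathcal L[J_1]-2\varepsilon\,\mathcal L[J_S]+\varepsilon^2\mathcal L[J_{2S^2+H}]\Big)+O(\varepsilon^6).$$
For bounded $J$, expanding the square root gives
$$\mathcal L[J]=\int_0^\infty J+O(\varepsilon)\quad\text{if }J=O(\sigma^{-2}),$$
$$\mathcal L[J]=\int_0^\infty\big(1+\tfrac12\varepsilon^2\sigma^2\big)J+O(\varepsilon^3)\quad\text{if }J=O(\sigma^{-4}).$$
Direct integration gives
$$\mathcal L[\sigma^{-2}\mathbf 1_{\sigma>1}]=\sqrt{1-\varepsilon^2},\qquad \mathcal L[\sigma^{-3}\mathbf 1_{\sigma>1}]=\tfrac12+\tfrac12\varepsilon^2\log\lambda+O(\varepsilon^2).$$
By (16), the middle term is therefore a polynomial in $\varepsilon$ of degree at most $5$, plus $2c_1\varepsilon^6\log\lambda+O(\varepsilon^6)$. Since $c_1>0$ and the third term of (18) is nonnegative, the theorem follows. ∎

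## References

1. M. Aizenman, F. Delyon, B. Souillard, Lower bounds on the cluster size distribution, *J. Stat. Phys.* 23 (1980).
2. K. S. Alexander, Finite clusters in high-density continuous percolation: compression and sphericality, *Probab. Theory Related Fields* 97 (1993), 35–63.
3. E. M. Bronshtein, ε-entropy of convex sets and functions, *Siberian Math. J.* 17 (1976).
4. A. Burchard, M. Schmuckenschläger, Comparison theorems for exit times, *Geom. Funct. Anal.* 11 (2001).
5. F. den Hollander, S. Jansen, R. Kotecký, E. Pulvirenti, The Widom–Rowlinson model: mesoscopic fluctuations for the critical droplet, arXiv:1907.00453 (version of March 2026).
6. C. Hirsch, T. Owada, Large deviation principles for component counts in the dense regime, arXiv:2611.24729.
7. H. Kunz, B. Souillard, Essential singularity in percolation problems and asymptotic behavior of cluster size distribution, *J. Stat. Phys.* 19 (1978).
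8. M. D. Penrose, X. Yang, On $k$-clusters of high-intensity random geometric graphs, *Stochastic Process. Appl.* 195 (2026), 104882; arXiv:2209.14758.
9. M. D. Penrose, X. Yang, On the components of random geometric graphs in the dense limit, arXiv:2501.02676.
10. Y. Peres, P. Sousi, An isoperimetric inequality for the Wiener sausage, *Geom. Funct. Anal.* 22 (2012).
11. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
12. J. Van Schaftingen, Universal approximation of symmetrizations by polarizations, *Proc. Amer. Math. Soc.* 134 (2006).
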